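\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\vac}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title[Subalgebras of a vertex operator algebra]{Finiteness and rigidity of subalgebras of a vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex operator algebra can contain continuous families of pairwise non-conjugate subalgebras. It is shown that a self-dual vertex operator algebra of CFT type has, up to isomorphism, only finitely many simple $\mathfrak{sl}_2$-stable subalgebras generated in bounded weight. In the unitary case all members of a connected family of unitary subalgebras are isomorphic, and there are only countably many isomorphism classes of cosets.
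\end{abstract}
\maketitle

\section{Introduction}

\noindent Many vertex operator algebras are constructed as subalgebras of a known one, $V$, by taking fixed points, commutants, or the algebra generated by a few vectors. Such subalgebras can have continuous parameters. Already for affine $V$ there are continuous families of Virasoro vectors, along which the central charge is known to be constant \cite{HKOC}. This leads to the problem of whether the isomorphism class of a simple, or of a unitary, subalgebra can vary continuously. We prove that it cannot, provided that the subalgebras are stable under the M\"obius operators $L_{-1},L_0,L_1$. No rationality, cofiniteness or finite index condition is imposed on $V$ or on its subalgebras.

Subalgebras have been classified for lattice algebras of rank one \cite{DG} \cite{CGH}, and Galois theory describes those which contain the fixed points of a compact Lie group \cite{DM}. A conformal net has finitely many subnets containing a given subnet of finite index \cite{Lon}. We know of no earlier answer for arbitrary subalgebras, even of a general lattice or affine algebra. The familiar rigidity theorems, for Lie subalgebras \cite{Ric}, fusion categories \cite{ENO} and separable algebra objects \cite{AGP}, deduce from the vanishing of cohomology that an orbit is open. The corresponding statement about the orbits of $\mathrm{Aut}(V)$ is false (Example~\ref{ex.conj}). We use instead the conditional expectation onto a simple subalgebra, together with Kato's transport along a path of projections \cite{Kato}. That such a transport is multiplicative on the ranges of conditional expectations was observed, for finite von Neumann algebras, by Andruchow and Larotonda \cite{AL}.

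Section~2 identifies the simple subalgebras with the ranges of conditional expectations. In Section~3 we place the expectations, truncated at a given weight, in an algebraic set, and we show that each connected component of this set carries a single simple algebra. Section~4 contains the finiteness theorem, an explicit bound for strongly generated subalgebras, and a result on fields of definition. In Section~5 we turn to unitary subalgebras and conformal subnets, for which rigidity holds without finite generation. This is applied in Section~6 to show that cosets fall into countably many isomorphism classes.

The ground field $K$ is $\R$ or $\C$. Throughout, $V=\bigoplus_{n\geq 0}V_n$ is a vertex operator algebra over $K$ with vacuum $\vac$, conformal vector $\omega$, products $a_{(n)}b$ and Virasoro operators $L_n$. The spaces $V_n$ are finite dimensional and $V_0=K\vac$. We write $\wt a$ for the weight of a homogeneous vector, so that $\wt(a_{(n)}b)=\wt a+\wt b-n-1$. For a graded subspace $U$ we put $U_{\leq k}=\bigoplus_{n\leq k}U_n$. We assume that $V$ is self-dual, i.e., that it has a non-degenerate symmetric bilinear form with $(\vac,\vac)=1$ and
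\begin{equation}\label{inv}
(a_{(n)}b,c)=(-1)^d\sum_{j\geq 0}\frac{1}{j!}\,\bigl(b,(L_1^ja)_{(2d-n-j-2)}c\bigr),\qquad a\in V_d,\quad b,c\in V
\end{equation}
(see \cite{FHL} \cite{Li}). Then $(L_na,b)=(a,L_{-n}b)$, so distinct weight spaces are orthogonal. Orthogonal complements are taken in $V$. A dot denotes the derivative with respect to a real parameter. Connectedness of an algebraic set refers to the Euclidean topology.

\section{Preliminaries on subalgebras and conditional expectations}

\begin{definition}\label{def.sub}
A {\em subalgebra} of $V$ is a graded subspace $W$ which contains $\vac$ and is closed under $L_1$ and under all the products. It is {\em simple} if it has no graded ideals other than $0$ and $W$. An {\em isomorphism} is a linear bijection which preserves the grading, the vacuum, the products and $L_1$.
\end{definition}

A subalgebra need not contain $\omega$. It is stable under $L_{-1}$, since $L_{-1}a=a_{(-2)}\vac$. The smallest subalgebra containing a graded subspace $U$ is denoted by $\gen{U}$. We say that $W$ is {\em generated in weight $\leq k$} if $W=\gen{W_{\leq k}}$. Every finitely generated subalgebra has this property for some $k$.

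For $a\in V_d$ put
$$
a^\dagger=(-1)^d\sum_{j\geq 0}\frac{1}{j!}\,(L_1^ja)_{(2d-j-1)}.
$$
This operator maps $V_d$ to $V_0$, and (\ref{inv}) with $n=-1$, $b=\vac$ gives
\begin{equation}\label{dagger}
a^\dagger x=(a,x)\vac,\qquad a,x\in V_d.
\end{equation}
In particular, every isomorphism of subalgebras is an isometry. We will also use the skew-symmetry formula
\begin{equation}\label{skew}
x_{(n)}a=\sum_{j\geq 0}\frac{(-1)^{n+j+1}}{j!}\,L_{-1}^j\bigl(a_{(n+j)}x\bigr).
\end{equation}

\begin{lemma}\label{lem.perp}
Let $W$ be a subalgebra, $a\in W$ and $x\in W^\perp$. Then $L_{\pm1}x$, $a_{(n)}x$ and $x_{(n)}a$ lie in $W^\perp$, for all $n\in\Z$.
\end{lemma}
\begin{proof}
The operators $L_1$ and $L_{-1}$ are adjoint to each other and both preserve $W$, so both preserve $W^\perp$. By (\ref{inv}) the adjoint of $a_{(n)}$ is a linear combination of modes of elements of $W$. Thus $a_{(n)}$ preserves $W^\perp$. The last assertion now follows from (\ref{skew}).
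\end{proof}

Hence $\rad W=W\cap W^\perp$ is a proper graded ideal of $W$, stable under $L_1$. The quotient $W/\rad W$ inherits a grading, a vacuum, products and $L_1$, and we use the word isomorphism for such quotients as in Definition~\ref{def.sub}.

\begin{definition}
A {\em conditional expectation} onto a subalgebra $W$ is a graded linear projection $E:V\to W$ which commutes with $L_1$ and satisfies
$$
E(a_{(n)}x)=a_{(n)}(Ex),\qquad E(x_{(n)}a)=(Ex)_{(n)}a,
$$
for all $a\in W$, $x\in V$, $n\in\Z$.
\end{definition}

\begin{proposition}\label{prop.split}
For a subalgebra $W$ the following are equivalent:

(i) $W$ is simple;

(ii) $\rad W=0$;

(iii) there is a conditional expectation onto $W$.

\noindent If they hold, the orthogonal projection $E_W$ onto $W$ is a conditional expectation.
\end{proposition}
\begin{proof}
Since $\rad W$ is a proper graded ideal, (i) implies (ii). Assume (ii), and let $I$ be a graded ideal with $0\neq x\in I_d$. There is $a\in W_d$ with $(a,x)\neq 0$. The operator $a^\dagger$ is a combination of modes of elements of $W$, so (\ref{dagger}) gives $\vac\in I$. This proves (i). Condition (ii) also gives $V=W\oplus W^\perp$, and $E_W$ is a conditional expectation by Lemma~\ref{lem.perp}.

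Finally, let $E$ be a conditional expectation onto $W$, and let $a\in\rad W$ have weight $d$. For any $x\in V_d$,
$$
(a,x)\vac=E(a^\dagger x)=a^\dagger(Ex)=(a,Ex)\vac=0.
$$
Therefore $a=0$, and (iii) implies (ii).
\end{proof}

\section{Paths of conditional expectations}

\noindent In this section we compare subalgebras whose expectations can be joined by a path in low weights. Two standard tools are needed. The first is \cite[Theorem~2.4.5, Proposition~2.5.13]{BCR}, combined with the fact that a continuous semialgebraic path becomes piecewise analytic after a Puiseux reparametrisation.

\begin{lemma}\label{lem.arcs}
A real or complex affine algebraic set has finitely many connected components. Any two points of one component are joined, within the set, by a finite chain of $C^1$ paths, each defined on $[0,1]$.
\end{lemma}

The second is Kato's transformation function \cite[Section~II.4.2]{Kato}.

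\begin{lemma}\label{lem.kato}
Let $E(t)$, $t\in[0,1]$, be a $C^1$ path of graded idempotent endomorphisms of $V_{\leq k}$, and let $g(t)$ solve $\dot g=[\dot E,E]g$, $g(0)=1$. Then:

(1) $g(t)$ is graded and invertible, and it maps $\im E(0)$ onto $\im E(t)$.

(2) A $C^1$ path $u(t)\in\im E(t)$ satisfies $E\dot u=0$ if and only if $u(t)=g(t)u(0)$ for all $t$.
\end{lemma}
\begin{proof}
As the solution of a linear differential equation with graded coefficients, $g$ is graded and invertible. Differentiating $E^2=E$ one finds $\dot E=\dot EE+E\dot E$, whence $E\dot EE=0$ and $[[\dot E,E],E]=\dot E$. It follows that both $E(t)g(t)$ and $g(t)E(0)$ solve $\dot y=[\dot E,E]y$, $y(0)=E(0)$. They are therefore equal, which gives (1).

If $u=Eu$, then $[\dot E,E]u=\dot Eu$ and $\dot u=\dot Eu+E\dot u$. Thus $\dot u=[\dot E,E]u$ precisely when $E\dot u=0$.
\end{proof}

By a {\em word} we mean a formal expression built from $\vac$ and some variables by means of $L_1$ and the products. The value of a word at homogeneous vectors lies in a weight space which depends only on their weights. The subalgebra $\gen{U}$ is spanned by the values of all words at a homogeneous basis of $U$.

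\begin{definition}
For $k\geq 1$, let $\X_k$ be the set of graded self-adjoint idempotents $E\in\mathrm{End}(V_{\leq k})$ such that
$$
\gen{\im E}_{\leq k}=\im E.
$$
For $E\in\X_k$ put $Q(E)=\gen{\im E}/\rad\gen{\im E}$.
\end{definition}

\begin{example}\label{ex.point}
Let $W$ be a simple subalgebra and write $E_W^k$ for the restriction of $E_W$ to $V_{\leq k}$. Since $W_{\leq k}\subseteq\gen{W_{\leq k}}\subseteq W$, we have $E_W^k\in\X_k$. If $W$ is generated in weight $\leq k$, then $Q(E_W^k)=W$ by Proposition~\ref{prop.split}.
\end{example}

For a general $E\in\X_k$ the form on $\gen{\im E}$ may degenerate in weights above $k$. Allowing this is what makes $\X_k$ closed.

\begin{theorem}\label{thm.main}
(1) $\X_k$ is an algebraic subset of $\mathrm{End}(V_{\leq k})$.

(2) If $E$ and $\widetilde E$ lie in the same connected component of $\X_k$, then $Q(E)$ and $Q(\widetilde E)$ are isomorphic.
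\end{theorem}
\begin{proof}
(1) Being graded, self-adjoint and idempotent are polynomial conditions. Such an $E$ lies in $\X_k$ if and only if
\begin{equation}\label{equations}
(1-E)\,w(Ex_1,\ldots,Ex_r)=0
\end{equation}
for all words $w$ and all homogeneous $x_1,\ldots,x_r\in V_{\leq k}$ whose weights place the value of $w$ in $V_{\leq k}$. Each of these equations is polynomial in $E$.

(2) By Lemma~\ref{lem.arcs} it suffices to compare the ends of a $C^1$ path $E(t)$ in $\X_k$. Put $W(t)=\gen{\im E(t)}$, and let $g(t)$ be as in Lemma~\ref{lem.kato}. Choose a homogeneous basis $u_1,\ldots,u_r$ of $\im E(0)$. Then the vectors $u_i(t)=g(t)u_i$ form a homogeneous basis of $\im E(t)$. For a formal linear combination $f$ of words in $r$ variables, write
$$
f(t)=f\bigl(u_1(t),\ldots,u_r(t)\bigr).
$$
This is a $C^1$ path in a finite dimensional subspace of $V$. For each $t$, the vectors $f(t)$ exhaust $W(t)$. We claim that
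\begin{equation}\label{horizontal}
\dot f(t)\in W(t)^\perp\qquad\mbox{for all $f$ and $t$.}
\end{equation}

It is enough to prove this for words, and we use induction on their length. The case $f=\vac$ is trivial. For a variable, Lemma~\ref{lem.kato}(2) gives $E(t)\dot u_i(t)=0$. As $E(t)$ is self-adjoint, $\dot u_i(t)$ is orthogonal to $\im E(t)$, and this space equals $W(t)_{\leq k}$ because $E(t)\in\X_k$. Moreover $\dot u_i(t)\in V_{\leq k}$, so it is orthogonal to all higher weight spaces. Hence $\dot u_i(t)\in W(t)^\perp$. If (\ref{horizontal}) holds for $f$ and $h$, then
$$
\frac{d}{dt}\,L_1f=L_1\dot f,\qquad
\frac{d}{dt}\bigl(f_{(n)}h\bigr)=\dot f_{(n)}h+f_{(n)}\dot h
$$
lie in $W(t)^\perp$ by Lemma~\ref{lem.perp}. This proves the claim.

By (\ref{horizontal}), for all $f$ and $h$,
$$
\frac{d}{dt}\bigl(f(t),h(t)\bigr)=\bigl(\dot f(t),h(t)\bigr)+\bigl(f(t),\dot h(t)\bigr)=0.
$$
Thus $(f(0),h(0))=(f(1),h(1))$. Letting $h$ vary, we see that $f(0)\in\rad W(0)$ if and only if $f(1)\in\rad W(1)$. Consequently
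$$
f(0)+\rad W(0)\longmapsto f(1)+\rad W(1)
$$
is a well-defined linear bijection $Q(E(0))\to Q(E(1))$. It is graded because $g(1)$ is graded. It preserves the vacuum, the products and $L_1$ because these operations are performed on the words themselves.
\end{proof}

\section{Simple subalgebras}

\noindent The first consequence of Theorem~\ref{thm.main} is the finiteness theorem.

\begin{theorem}\label{thm.finite}
For every $k\geq 1$, the simple subalgebras of $V$ generated in weight $\leq k$ fall into finitely many isomorphism classes. In particular, $V$ has only countably many finitely generated simple subalgebras up to isomorphism.
\end{theorem}
\begin{proof}
By Example~\ref{ex.point} each such subalgebra is $Q(E)$ for some $E\in\X_k$. By Theorem~\ref{thm.main} its isomorphism class is determined by the component of $E$, and by Lemma~\ref{lem.arcs} there are finitely many components.
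\end{proof}

\begin{example}
None of the hypotheses on the subalgebras can be dropped. Let $K=\C$.

(1) {\em Simplicity.} Let $V$ be the simple affine algebra of $\mathfrak{sl}_3$ at level one, so that $V_1=\mathfrak{sl}_3$. For $\lambda\neq 0$ choose a diagonal $x\in\mathfrak{sl}_3$ with $[x,e_{12}]=e_{12}$ and $[x,e_{13}]=\lambda e_{13}$. The span $\mathfrak{r}_\lambda$ of $x,e_{12},e_{13}$ is a Lie subalgebra, and it is the weight one part of $\gen{\mathfrak{r}_\lambda}$. Since $\mathfrak{r}_\lambda\cong\mathfrak{r}_\mu$ only for $\mu=\lambda^{\pm1}$, there is a continuum of non-isomorphic subalgebras generated in weight one.

(2) {\em Stability under $L_1$.} Let $V$ be the Heisenberg algebra generated by $a\in V_1$ with $a_{(1)}a=\vac$. The vector $\frac12a_{(-1)}a+\lambda a_{(-2)}\vac$ generates a graded Virasoro vertex algebra of central charge $1-12\lambda^2$, which is simple for all but countably many $\lambda$. For $\lambda\neq 0$ it is not stable under $L_1$.

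(3) {\em The bound on the weight.} A rank one lattice algebra $V_{\Z\alpha}$ contains the simple subalgebras $V_{\Z n\alpha}$, $n\geq 1$, whose graded dimensions are pairwise different.
\end{example}

\begin{corollary}\label{cor.field}
Let $K=\C$, and suppose that $V$ is obtained by extension of scalars from a vertex operator algebra over a subfield $F$. Then every finitely generated simple subalgebra of $V$ has a form over a finite extension of $F$.
\end{corollary}
\begin{proof}
By (\ref{dagger}) the bilinear form is defined over $F$, and by (\ref{equations}) so is $\X_k$. Let $W$ be simple and generated in weight $\leq k$. An irreducible component of $\X_k$ through $E_W^k$ is connected and is defined over the algebraic closure of $F$ in $\C$. It thus contains a point $E$ with coordinates in a finite extension $F'$ of $F$. Both $\gen{\im E}$ and its radical are defined over $F'$, and $W\cong Q(E)$ by Theorem~\ref{thm.main}.
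\end{proof}

Lattice algebras, simple affine algebras of positive integral level and the Moonshine module are defined over $\mathbb{Q}$ (cf.\ \cite{FLM} \cite{FZ}). All their finitely generated simple subalgebras therefore have forms over number fields.

The degrees of the equations (\ref{equations}) are unbounded, so the proof of Theorem~\ref{thm.finite} gives no estimate. One can be obtained under the usual stronger notion of generation. Let $S=\bigoplus_{j=1}^kW_j$. A {\em normally ordered monomial} in $S$ is a vector
$$
a^1_{(-n_1)}\cdots a^s_{(-n_s)}\vac,\qquad s\geq 0,\quad n_i\geq 1,\quad a^i\in S\ \mbox{homogeneous},
$$
and $W$ is {\em strongly generated in weight $\leq k$} if these monomials span it. The weight of such a monomial is at least $\sum_i\wt a^i$. The next lemma rests on a standard reordering argument (cf.\ \cite{DSK}).

\begin{lemma}\label{lem.trunc}
Let $W$ and $\tW$ be simple subalgebras strongly generated in weight $\leq k$, and put $N=2k-1$. Let $\phi:W_{\leq N}\to\tW_{\leq N}$ be a graded linear bijection which fixes $\vac$ and commutes with $L_1$. Suppose that $\phi(a_{(n)}b)=(\phi a)_{(n)}(\phi b)$ for all homogeneous $a,b\in W_{\leq N}$ with $\wt a+\wt b-n-1\leq N$. Then $W\cong\tW$.
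\end{lemma}
\begin{proof}
We work in the product vertex algebra $W\times\tW$, and write $\hat a=(a,\phi a)$ for $a\in W_{\leq N}$. Let $A^r$ be the span of the vectors
\begin{equation}\label{strings}
\hat a^1_{(n_1)}\cdots\hat a^s_{(n_s)}\hat\vac,\qquad n_i\in\Z,\quad a^i\in S\ \mbox{homogeneous},\quad\sum_i\wt a^i\leq r.
\end{equation}
The union $A$ of the $A^r$ is the vertex subalgebra generated by $\hat S$. It is graded, and it projects onto $W$ and onto $\tW$. It is also stable under $L_1$, because $\phi$ commutes with $L_1$ and
$$
[L_1,a_{(n)}]=(2\wt a-n-2)\,a_{(n+1)}+(L_1a)_{(n)}.
$$

We show that $A$ is spanned by normally ordered monomials in $\hat S$. Let $a,b\in S$ be homogeneous and let $j\geq 0$. Then $a_{(j)}b$ has weight at most $\wt a+\wt b-1\leq N$, and it is a combination of normally ordered monomials of that weight. Building up such a monomial from $\vac$ involves only weights $\leq N$. By the assumption on $\phi$, the vector $\hat a_{(j)}\hat b$ is therefore the same combination of monomials in $\hat S$. In each of these the weights of the generators add up to at most $\wt a+\wt b-1$.

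A mode of a normally ordered monomial acts on any given vector as a finite sum of products of modes of its generators. Hence
$$
[\hat a_{(m)},\hat b_{(n)}]=\sum_{j\geq 0}\binom{m}{j}\bigl(\hat a_{(j)}\hat b\bigr)_{(m+n-j)}
$$
maps $A^q$ to $A^{q+\wt a+\wt b-1}$ for every $q$. It follows that the factors in (\ref{strings}) can be permuted modulo $A^{r-1}$. If some $n_i\geq 0$, we move that factor to the right, where it annihilates $\hat\vac$. Induction on $r$ now proves the assertion.

In particular, the weight zero part of $A$ is $K\hat\vac$. The kernel of $A\to W$ is $0\times I$, where $I$ is a graded ideal of $\tW$. Since $(0,\vac)\notin A$, this ideal is proper, hence zero. In the same way $A\to\tW$ is injective. Thus $A$ is the graph of an isomorphism.
\end{proof}

Encoding subalgebras by idempotents subject to quadratic equations, and counting with B\'ezout's inequality, is the method used for separable algebras in \cite{AGP}. The form of the inequality which we need is that a subset of $\C^m$ defined by polynomials of degree at most two has at most $2^m$ irreducible components \cite{Hei}.

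\begin{theorem}\label{thm.bound}
Let $K=\C$ and $d_j=\dim V_j$. The number of isomorphism classes of simple subalgebras of $V$ strongly generated in weight $\leq k$ is at most $2^m$, where
$$
m=\sum_{j=1}^{2k-1}\frac{d_j(d_j+1)}{2}.
$$
\end{theorem}
\begin{proof}
Put $N=2k-1$. The graded self-adjoint endomorphisms $E$ of $V_{\leq N}$ with $E\vac=\vac$ form an affine space of dimension $m$. Let $\mathcal{Z}$ be the subset defined by $E^2=E$, $EL_1=L_1E$ and
\begin{equation}\label{quadratic}
E\bigl((Ex)_{(n)}y\bigr)=(Ex)_{(n)}(Ey)=E\bigl(x_{(n)}(Ey)\bigr),
\end{equation}
for all homogeneous $x,y\in V_{\leq N}$ with $\wt x+\wt y-n-1\leq N$. These equations have degree at most two, so $\mathcal{Z}$ has at most $2^m$ connected components. By Proposition~\ref{prop.split} it contains $E_W^N$ for every simple subalgebra $W$.

Let $E(t)$ be a $C^1$ path in $\mathcal{Z}$, and let $g(t)$ be as in Lemma~\ref{lem.kato}. The operator $[\dot E,E]$ kills $\vac$ and commutes with $L_1$, so $g(t)$ fixes $\vac$ and commutes with $L_1$. Take homogeneous $a,b\in\im E(0)$ with $\wt a+\wt b-n-1\leq N$, and put
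$$
a(t)=g(t)a,\qquad b(t)=g(t)b,\qquad c(t)=a(t)_{(n)}b(t).
$$
By (\ref{quadratic}), $c(t)\in\im E(t)$. By (\ref{quadratic}) and Lemma~\ref{lem.kato}(2),
$$
E\dot c=E(\dot a_{(n)}b)+E(a_{(n)}\dot b)=(E\dot a)_{(n)}b+a_{(n)}(E\dot b)=0.
$$
A second use of Lemma~\ref{lem.kato}(2) gives $c(t)=g(t)c(0)$. Thus $g(t)$ preserves all the products on $\im E(0)$ which stay in weight $\leq N$.

Now let $W$ and $\tW$ be simple and strongly generated in weight $\leq k$, with $E_W^N$ and $E_{\tW}^N$ in the same component of $\mathcal{Z}$. Composing the maps $g(1)$ along a chain of paths from Lemma~\ref{lem.arcs}, we obtain a map $\phi$ as in Lemma~\ref{lem.trunc}. Therefore $W\cong\tW$.
\end{proof}

\section{Unitary subalgebras}

\noindent From now on $K=\R$ and the form on $V$ is positive definite. By \cite[Chapter~5]{CKLW}, the complexifications $V_\C$ of such algebras are precisely the simple unitary vertex operator algebras, $V$ being the fixed space of the PCT operator. The {\em unitary subalgebras} of $V_\C$ are the vertex subalgebras stable under this operator and under $L_1$. They are thus the complexifications of the subalgebras of $V$, and we identify the two notions. Every subalgebra of $V$ is now simple, by Proposition~\ref{prop.split}.

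For a subalgebra $W$, the vector $e=E_W\omega$ is a conformal vector of $W$, with $e_{(1)}=L_0$ and $e_{(2)}=L_1$ on $W$ \cite[Section~5.4]{CKLW}. It is the only element of $W_2$ with these two modes. Indeed, if $\delta\in W_2$ and $\delta_{(1)}=\delta_{(2)}=0$ on $W$, then (\ref{skew}) gives
$$
2\delta=e_{(1)}\delta=\delta_{(1)}e-L_{-1}\delta_{(2)}e+\tfrac12L_{-1}^2\delta_{(3)}e=0,
$$
since $\delta_{(3)}e\in\R\vac$. Hence an isomorphism of subalgebras preserves the conformal vectors. It is an isometry by (\ref{dagger}), so it extends to a unitary isomorphism of vertex operator algebras. Theorem~\ref{thm.finite} therefore gives

\begin{corollary}\label{cor.unitary}
For every $k$, a simple unitary vertex operator algebra has only finitely many unitary subalgebras generated in weight $\leq k$, up to unitary isomorphism.
\end{corollary}

Positivity makes $\X_k$ compact, as it is a closed set of orthogonal projections. This yields a counterpart of the theorem of Montgomery and Zippin \cite{MZ}, by which a closed subgroup lying near a compact subgroup of a Lie group is conjugate into it.

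\begin{corollary}
For every $k$ there is $\varepsilon>0$ with the following property. If $W$ is generated in weight $\leq k$, and $\tW$ is a subalgebra with $\|E_W^k-E_{\tW}^k\|<\varepsilon$, then $\tW$ contains a subalgebra isomorphic to $W$.
\end{corollary}
\begin{proof}
The components of $\X_k$ are finitely many disjoint compact sets. Take $\varepsilon$ smaller than the distance between any two of them. Then $W\cong\gen{\tW_{\leq k}}$ by Theorem~\ref{thm.main}.
\end{proof}

Compactness also allows one to dispense with finite generation.

\begin{proposition}\label{prop.limit}
Let $W$ and $\tW$ be subalgebras of $V$ such that, for every $k$, $E_W^k$ and $E_{\tW}^k$ lie in the same connected component of $\X_k$. Then $W\cong\tW$.
\end{proposition}
\begin{proof}
Let $I_k$ be the set of graded isometries $\phi$ of $W_{\leq k}$ onto $\tW_{\leq k}$ which extend to isomorphisms $\gen{W_{\leq k}}\to\gen{\tW_{\leq k}}$. All radicals vanish, so $I_k$ is non-empty by Theorem~\ref{thm.main}.

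Let $u=(u_1,\ldots,u_r)$ be a homogeneous basis of $W_{\leq k}$. A graded isometry $\phi$ of $W_{\leq k}$ onto $\tW_{\leq k}$ belongs to $I_k$ if and only if
$$
\bigl(f(\phi u),h(\phi u)\bigr)=\bigl(f(u),h(u)\bigr)
$$
for all words $f,h$. The condition is necessary because isomorphisms are isometries. It is sufficient because, the form being definite, it makes $f(u)\mapsto f(\phi u)$ a well-defined bijection. Thus $I_k$ is a closed set of isometries between finite dimensional Euclidean spaces, and so it is compact.

Restriction gives continuous maps $I_{k+1}\to I_k$. An inverse limit of non-empty compact Hausdorff spaces is non-empty. Any element of this limit is a graded bijection $W\to\tW$ which preserves the vacuum, the products and $L_1$.
\end{proof}

Let $\Sub(V)$ be the set of all subalgebras of $V$, with the weakest topology for which all the maps $W\mapsto E_W^k$ are continuous.

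\begin{theorem}\label{thm.rigid}
Any two unitary subalgebras in the same connected component of $\Sub(V)$ are unitarily isomorphic.
\end{theorem}
\begin{proof}
The image of a connected subset of $\Sub(V)$ in each $\X_k$ is connected, so Proposition~\ref{prop.limit} applies.
\end{proof}

\begin{example}\label{ex.conj}
The isomorphisms need not extend to $V$. Let $V_\C$ be the algebra of a positive definite even lattice $\Lambda$ of rank two without roots \cite{FLM}. Its weight one space is $\C\otimes\Lambda$. Each line $\ell\subset\R\otimes\Lambda$ generates a unitary Heisenberg subalgebra $M_\ell$, and these form a circle in $\Sub(V)$. The joint eigenvalues of the zero modes of $\C\otimes\Lambda$ form the lattice $\Lambda$, so automorphisms act on $\C\otimes\Lambda$ through the finite group $O(\Lambda)$. The $M_\ell$ therefore fall into a continuum of conjugacy classes.
\end{example}

Suppose that $V_\C$ is strongly local, so that it generates a conformal net $\mathcal{A}_V$. It is proved in \cite[Chapter~7]{CKLW} that every unitary subalgebra $W$ is then strongly local, and that $W\mapsto\mathcal{A}_W$ is a bijection onto the set of M\"obius covariant subnets of $\mathcal{A}_V$. The vacuum Hilbert space of $\mathcal{A}_W$ is the closure of $W_\C$, and the net on that space is determined by the unitary isomorphism class of $W_\C$. Theorem~\ref{thm.rigid} thus takes the following form.

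\begin{corollary}
Let $V_\C$ be strongly local. Consider a family of M\"obius covariant subnets of $\mathcal{A}_V$, indexed by a connected space, such that the projections onto their vacuum Hilbert spaces are strongly continuous in the index. Then all the members of the family are isomorphic conformal nets.
\end{corollary}

\section{Coset subalgebras}

\noindent We keep the assumptions of Section~5. The {\em coset} of a subalgebra $W$ is
$$
W^c=\{b\in V\;|\;a_{(n)}b=0\ \mbox{for all}\ a\in W,\ n\geq 0\}.
$$
It is again a subalgebra, and $W^c=\ker e_{(0)}$, where $e=E_W\omega$ \cite{FZ} \cite[Section~5.4]{CKLW}. Cosets are not given by generators, and they need not depend continuously on $W$. So neither Corollary~\ref{cor.unitary} nor Theorem~\ref{thm.rigid} applies to them directly.

\begin{example}\label{ex.coset}
In Example~\ref{ex.conj}, the coset of $M_\ell$ is $M_{\ell^\perp}$ if $\Lambda\cap\ell^\perp=0$, and it is the algebra of the rank one lattice $\Lambda\cap\ell^\perp$ otherwise. Each case occurs on a dense set of lines, and the second gives infinitely many isomorphism classes.
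\end{example}

\begin{theorem}\label{thm.coset}
The cosets of the unitary subalgebras of a simple unitary vertex operator algebra fall into countably many unitary isomorphism classes.
\end{theorem}
\begin{proof}
Choose a homogeneous basis of $V$ containing $\vac$. Let $F\subset\R$ be the countable field generated by the structure constants of the products and the coordinates of $\omega$. Then $V$, with its products and $L_1$, is defined over $F$.

Let $e=E_W\omega$ for a subalgebra $W$. Let $Y$ be the smallest closed $F$-subvariety of the affine space $V_2$ which contains $e$. It is irreducible over $F$. Call a real point of $Y$ {\em generic} if it lies in no proper closed $F$-subvariety of $Y$. The point $e$ is generic, so it belongs to the smooth locus $Y^\circ$. The set $Y^\circ(\R)$ is a manifold of dimension $\dim Y$ with finitely many components. Let $\Omega$ be the component containing $e$. Only countably many pairs $(Y,\Omega)$ exist. It is therefore enough to show that $W^c\cong\tW^c$ whenever $\tilde e=E_{\tW}\omega$ gives the same pair as $e$.

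First observe that $\ker y_{(0)}$ is a subalgebra for every generic $y\in\Omega$. Indeed, there is an $F$-isomorphism of fields $F(e)\to F(y)$ which takes the coordinates of $e$ to those of $y$. It carries the kernel of $e_{(0)}$, computed over $F(e)$, to the kernel of $y_{(0)}$, computed over $F(y)$. The first kernel is closed under the products and $L_1$, which are defined over $F$, hence so is the second. Note also that the generic points are dense in $\Omega$, by Baire's theorem.

Fix $k$. The linear maps $y_{(0)}:V_n\to V_{n+1}$, $n\leq k$, have constant ranks on a dense open $F$-subset of $Y^\circ$, and this subset contains all the generic points. Taking kernels defines a morphism from it to a product of Grassmannians. A rational map from a smooth variety to a projective variety is regular outside a closed subset of codimension at least two. Our morphism thus extends to $Y^\circ\setminus Z$, where $Z$ is a closed $F$-subvariety of codimension at least two. Replacing each real subspace by the orthogonal projection onto it, we obtain a continuous map
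$$
P:\Omega\setminus Z(\R)\longrightarrow\mathrm{End}(V_{\leq k}).
$$

For generic $y$, $P(y)$ is the projection onto $(\ker y_{(0)})_{\leq k}$, which belongs to $\X_k$ by Example~\ref{ex.point}. Since $\X_k$ is closed and the generic points are dense, $P$ takes all its values in $\X_k$. The domain of $P$ is connected, because it is obtained from the connected manifold $\Omega$ by removing a closed semialgebraic subset of codimension at least two. It contains the generic points $e$ and $\tilde e$. Hence $P(e)=E_{W^c}^k$ and $P(\tilde e)=E_{\tW^c}^k$ lie in the same component of $\X_k$. As $k$ was arbitrary, Proposition~\ref{prop.limit} gives $W^c\cong\tW^c$.
\end{proof}

By Example~\ref{ex.coset}, countability cannot be improved to finiteness in Theorem~\ref{thm.coset}.

\end{document}
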